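\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\gm}{\ensuremath{(g-2)_\mu}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mdm}{m_{\rm DM}}
\newcommand{\gev}{\,\mathrm{GeV}}

\title{Parameter-free bounds on the muon $g-2$ and dark matter annihilation in muophilic portal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\mathbb{Z}_2$-odd singlet scalars that couple to the muon through vector-like singlet and doublet leptons. Scans of the simplest such models find that they become difficult to test once the new leptons mix. We show that, for any number of fields and any masses, mixing angles and phases, the one-loop muon dipole moments and the $s$-wave annihilation cross section of the dark matter obey inequalities that contain only observables. Let $\eta$ be the largest shift of the left- and right-handed couplings of the muon to the $Z$ and to the photon at $q^2=M_Z^2$. Then $\eta\geq136\,|\delta a_\mu|$, and a thermal $s$-wave cross section into muons requires $\eta\geq7.0\times10^{-6}$. Explicit models come within 1\% and 13\% of these floors. The second floor also holds where the contribution to $g-2$ cancels. Without mixing, the width of $Z\to\mu^+\mu^-$ must increase by a fraction of at least $7.4\times10^5\,\delta a_\mu$.
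\end{abstract}

\section{Introduction}

The anomalous magnetic moment of the muon, $a_\mu=\gm/2$, is now known to $14.5\times10^{-11}$~\cite{FNAL}. With the lattice-based Standard Model (SM) prediction~\cite{WP25}, the room left for new physics is
\begin{equation}\label{exp}
\delta a_\mu=(38\pm63)\times10^{-11}\,,
\end{equation}
although the disagreement between lattice and data-driven evaluations of the hadronic contribution is unresolved. The measurement thus constrains any dark sector that couples to muons (see~\cite{review} for a review).

Kowalska and Sessolo~\cite{KS} classified simplified models in which an inert scalar and vector-like (VL) leptons account for both \gm\ and the relic density. Their scans showed that models with one type of fermion are predictive. When singlet and doublet fermions mix, part of the parameter space escapes all the projected measurements that they considered, and with a complex scalar it could hardly be constrained at all. They pointed to precision $Z$ physics as a possible remedy.

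Later studies enlarged the list of models~\cite{CZZ} and refined the dark matter analysis~\cite{KOO}. The $Z\mu\bar\mu$ vertex has been computed and correlated with \gm\ for two or three new multiplets~\cite{KT,CH}, and its use at a Tera-$Z$ factory has been studied for lepton portal dark matter~\cite{OPS,K26}. These correlations depend on the masses and couplings of the model at hand. A coupling-independent relation between the dipole moments and the annihilation cross section is known for a single mediator~\cite{FK}, but with several mediators it can be undone by cancellations.

In this paper we ask how small the effects in precision observables can be, given $\delta a_\mu$ or the annihilation cross section, if no restriction is placed on the size of the dark sector. We assume that:
\begin{itemize}
\item The new fields are odd under a $\mathbb{Z}_2$ symmetry and, among the SM fermions, couple only to the muon and its neutrino
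\item They comprise any number of inert singlet scalars, VL singlet leptons and VL doublet leptons
\item The new particles are much heavier than the muon, and the charged ones are heavier than $100\gev$, as required by LEP.
\end{itemize}
This class contains all six singlet-scalar models of~\cite{KS}, including the only two in which mixing was found there to be viable. We work at one loop for the form factors and at tree level for annihilation. We do not expand in the mixing, and we allow CP violation.

Our method borrows from hadron physics. The magnetic moment is an overlap of light-front wave functions~\cite{BD}, and can therefore be bounded by a probability and a transverse size~\cite{Burkardt,BS}. In a Yukawa loop the total probability is ultraviolet divergent, so that such a bound is empty. The new step is to split the overlap according to weak isospin. Only two finite probabilities then appear, and both can be measured in the $Z\mu\bar\mu$ vertex. The same argument turns out to bound the annihilation amplitude. To our knowledge the resulting inequalities are new even for the minimal mixing model.

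In Sec.~\ref{sec:gm2} we recall the dipole moments and the annihilation cross section. We define the models in Sec.~\ref{sec:models} and derive the positivity properties of their precision observables in Sec.~\ref{sec:ewpo}. The bounds are stated and proved in Sec.~\ref{sec:bounds} and applied in Sec.~\ref{sec:results}. We conclude in Sec.~\ref{sec:summary}.

\section{Muon $g-2$ and annihilation from scalar interactions}\label{sec:gm2}

Take real scalars $s_\alpha$ of mass $m_\alpha$ and Dirac fermions $\psi_i$ of mass $m_i$ and charge $-1$, with
\begin{equation}
\mathcal{L}\supset-\sum_{i,\alpha}s_\alpha\left(c_L^{i\alpha}\,\bar\psi_{iR}\,\mu_L+c_R^{i\alpha}\,\bar\psi_{iL}\,\mu_R\right)+\textrm{h.c.}
\end{equation}
A complex scalar counts as two real ones. The one-loop magnetic and electric dipole moments are~\cite{Leveille,FK,KS}
\begin{equation}
\delta a_\mu=a_0+\Re\,a_1\,,\qquad |d_\mu|=\frac{e}{2m_\mu}\,|\Im\,a_1|\,,
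\end{equation}
where the chirality-preserving and chirality-flip terms read
\begin{equation}\label{a01}
a_0=\frac{m_\mu^2}{16\pi^2}\sum_{i,\alpha}\frac{|c_L^{i\alpha}|^2+|c_R^{i\alpha}|^2}{m_\alpha^2}\,\cF_1(r_{i\alpha})\,,\qquad
a_1=\frac{m_\mu}{8\pi^2}\sum_{i,\alpha}\frac{c_R^{i\alpha\ast}c_L^{i\alpha}\,m_i}{m_\alpha^2}\,\cF_2(r_{i\alpha})\,.
\end{equation}
Here $r_{i\alpha}=m_i^2/m_\alpha^2$ and
\begin{equation}
\cF_1(r)=\int_0^1dz\,\frac{z^2(1-z)}{\Delta}\,,\qquad \cF_2(r)=\int_0^1dz\,\frac{z^2}{\Delta}\,,\qquad \Delta=1-z+rz\,.
\end{equation}

For each scalar we introduce the chirality-flip part of the fermion exchange at spacelike momentum $Q^2$,
\begin{equation}\label{Bdef}
B_\alpha(Q^2)=\sum_i\frac{c_R^{i\alpha\ast}c_L^{i\alpha}\,m_i}{Q^2+m_i^2}\,.
\end{equation}
The substitution $x=(1-z)/z$ turns $a_1$ into an average of this function,
\begin{equation}\label{Ddef}
a_1=\frac{m_\mu}{16\pi^2}\sum_\alpha D_\alpha\,,\qquad D_\alpha=\int_0^\infty dx\,\frac{2\,B_\alpha(x\,m_\alpha^2)}{(1+x)^3}\,.
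\end{equation}

The dark matter is the lightest odd particle, $s_1$, with mass $\mdm$. It annihilates to muons by $t$- and $u$-channel fermion exchange, the ``bulk'' mechanism of~\cite{KS}. At threshold $t=u=-\mdm^2$. The chirality-preserving parts of the two diagrams cancel and the chirality-flip parts add, so that the $s$-wave cross section is~\cite{FK,K26}
\begin{equation}\label{sigma0}
\sigma_0\equiv\lim_{v\to0}\sigma v\,(s_1s_1\to\mu^+\mu^-)=\frac{1}{\pi}\,\big|B_1(\mdm^2)\big|^2\,.
\end{equation}

\section{Muophilic portals with arbitrary field content}\label{sec:models}

We take any number of VL leptons with SU(2)$\times$U(1) quantum numbers $(\mathbf{1},-1)$ and $(\mathbf{2},-1/2)$, and collect their charged components in a vector $\Psi$. After electroweak symmetry breaking,
\begin{equation}\label{lag}
\mathcal{L}\supset-\bar\Psi_LM\Psi_R-\sum_\alpha s_\alpha\left(\bar\Psi_R\,y_L^\alpha\,\mu_L+\bar\Psi_L\,y_R^\alpha\,\mu_R\right)+\textrm{h.c.}
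\end{equation}
The mass matrix $M$ is an arbitrary complex matrix, whose singlet--doublet blocks come from the Higgs vev. We call its smallest singular value $m_F$. At the order considered, the scalar potential enters our observables only through the masses $m_\alpha$.

Let $\Pi$ project on the singlets and $\bar\Pi=1-\Pi$ on the doublets. Gauge invariance requires
\begin{equation}\label{gauge}
\Pi\,y_L^\alpha=0\,,\qquad\bar\Pi\,y_R^\alpha=0\,.
\end{equation}
In units of $g/c_W$, the $Z$ couplings of the muon are $g_L=s_W^2-1/2$ and $g_R=s_W^2$. Both chiralities of $\Psi$ couple through the matrix
\begin{equation}\label{Zcoup}
g_L+\tfrac12\Pi=g_R-\tfrac12\bar\Pi\,.
\end{equation}

With $M=U\,\textrm{diag}(m_i)\,V^\dag$, the couplings of Sec.~\ref{sec:gm2} are $c_L=V^\dag y_L$ and $c_R=U^\dag y_R$. We drop the label $\alpha$ where no confusion can arise, and define four vectors that depend on $Q^2$:
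\begin{equation}\label{uw}
u_L=(M^\dag M+Q^2)^{-1}y_L\,,\quad w_L=Mu_L\,,\quad u_R=(MM^\dag+Q^2)^{-1}y_R\,,\quad w_R=M^\dag u_R\,.
\end{equation}
In this notation $B=y_R^\dag w_L$.

Models~1 and~2 of~\cite{KS} have one real scalar and one singlet or one doublet fermion. Models~1a and~2a have two real scalars instead. Models~3 and~3a contain both fermions, with one and two real scalars respectively.

\medskip
\textbf{A reference case.}

We will use Model~3 with equal VL masses $M_0$ to test our bounds. In the (doublet, singlet) basis,
\begin{equation}
M=\begin{pmatrix}M_0&\epsilon_1\\ \epsilon_2&M_0\end{pmatrix},\qquad y_L=\begin{pmatrix}Y_D\\0\end{pmatrix},\qquad y_R=\begin{pmatrix}0\\Y_S\end{pmatrix},
\end{equation}
where $\epsilon_{1,2}=\widetilde Y_{1,2}\,v/\sqrt2$ are taken real. To first order in $\epsilon_{1,2}/M_0$,
\begin{equation}\label{ref}
\Pi u_L=-Y_D\,\frac{M_0(\epsilon_1+\epsilon_2)}{(Q^2+M_0^2)^2}\,,\qquad
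\Pi w_L=Y_D\,\frac{Q^2\epsilon_2-M_0^2\epsilon_1}{(Q^2+M_0^2)^2}\,,\qquad B=Y_S^\ast\,\Pi w_L\,.
\end{equation}
The components $\bar\Pi u_R$ and $\bar\Pi w_R$ are given by the same expressions with $Y_D\to Y_S$.

\section{Precision observables}\label{sec:ewpo}

We need the one-loop corrections to the couplings of the muon to the photon and the $Z$. Since the electron does not couple to the new fields, these corrections appear as a violation of $e$--$\mu$ universality, from which oblique effects drop out.

\medskip
\textbf{1. Vertex corrections.}

Let a vector boson of momentum $q$ couple to $\Psi$ through a Hermitian matrix $X$. For a left-handed muon and one scalar of mass $m$, the standard triangle diagram (see, e.g.,~\cite{KT,KS}) is, in Feynman parameters,
\begin{multline}\label{vertex}
\Gamma_L^X(q^2)=\frac{1}{16\pi^2}\sum_{i,j}c_L^{i\ast}c_L^{j}\int_0^1z\,dz\int_0^1dt\,\bigg\{(U^\dag XU)_{ij}\,\frac{m_im_j}{\Delta_{ij}}\\
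+(V^\dag XV)_{ij}\left[\ln\frac{\Lambda^2}{\Delta_{ij}}-1+\frac{z^2t(1-t)q^2}{\Delta_{ij}}\right]\bigg\}\,,
\end{multline}
with $\Delta_{ij}=t\Delta_i+(1-t)\Delta_j-z^2t(1-t)q^2$ and $\Delta_i=(1-z)m^2+zm_i^2$. For a right-handed muon one replaces $c_L\to c_R$ and $U\leftrightarrow V$. The contributions of different scalars add.

By the Ward identity, the external-leg corrections subtract $\Gamma^1(0)$ times the tree-level coupling. The relative shift of the photon coupling is therefore
\begin{equation}
\rho_{L,R}(q^2)=\Gamma^1_{L,R}(q^2)-\Gamma^1_{L,R}(0)\,.
\end{equation}
Using Eq.~(\ref{Zcoup}), the shifts of the $Z$ couplings are
\begin{equation}\label{dg}
\delta g_L=g_L\rho_L+\tfrac12\cP_L\,,\qquad\delta g_R=g_R\rho_R-\tfrac12\cP_R\,,\qquad
\cP_L\equiv\Gamma_L^{\Pi}\,,\quad\cP_R\equiv\Gamma_R^{\bar\Pi}\,.
\end{equation}
The cutoff cancels in $\cP_{L,R}$ because of Eq.~(\ref{gauge}). Equation~(\ref{dg}) expresses $\cP_{L,R}$ in terms of measurable quantities.

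\medskip
\textbf{2. Positivity.}

For spacelike $q^2=-\mathbf{p}^2$, with $\mathbf{p}$ a two-dimensional vector, the $t$ integral in Eq.~(\ref{vertex}) equals
\begin{equation}\label{twod}
\int^{\Lambda}\frac{d^2k}{\pi}\,\frac{(U^\dag XU)_{ij}\,m_im_j+(V^\dag XV)_{ij}\,\mathbf{k}'\!\cdot\mathbf{k}}{(\mathbf{k}'^2+\Delta_i)(\mathbf{k}^2+\Delta_j)}\,,\qquad\mathbf{k}'=\mathbf{k}+z\mathbf{p}\,,
\end{equation}
as one checks by combining the two denominators with the parameter $t$. This is a light-front overlap~\cite{BD}. When $X$ is a projector, its Fourier transform gives
\begin{equation}\label{bspace}
\Gamma_L^X(q^2)=\frac{1}{8\pi^2}\int_0^1z\,dz\int_0^\infty b\,db\;I_0\big(zb\sqrt{q^2}\big)\left(|X\phi_0|^2+|X\phi_1|^2\right),
\end{equation}
where $I_0$ and $K_{0,1}$ are modified Bessel functions and
\begin{equation}
\phi_0=U\,\textrm{diag}\big[m_jK_0(b\sqrt{\Delta_j})\big]\,c_L\,,\qquad
\phi_1=V\,\textrm{diag}\big[\sqrt{\Delta_j}\,K_1(b\sqrt{\Delta_j})\big]\,c_L\,.
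\end{equation}
For $X=1$ the subtraction in $\rho_L$ replaces $I_0$ with $I_0-1$, which removes the divergence at $b=0$.

Since $\sqrt{\Delta_j}\geq zm_F$, the representation converges for $q^2<4m_F^2$, which includes the $Z$ pole. All Taylor coefficients of $I_0$ are non-negative, and so are those of $\cP_{L,R}$ and $\rho_{L,R}$ in $q^2$. In particular,
\begin{equation}\label{mono}
\cP_{L,R}(M_Z^2)\geq\cP_{L,R}(0)\geq0\,,\qquad\rho_{L,R}(M_Z^2)\geq M_Z^2R_{L,R}\geq0\,,
\end{equation}
where $R_{L,R}=\rho'_{L,R}(0)$. One can interpret $\cP_L(0)$ as the probability of finding a singlet fermion in the cloud of a left-handed muon, and $\cP_R(0)$ as that of finding a doublet fermion in a right-handed one.

\medskip
\textbf{3. Zero momentum transfer.}

We set $\mathbf{p}=0$ in Eq.~(\ref{twod}) and trade $\mathbf{k}^2$ for $Q^2$ through $\mathbf{k}^2=z(Q^2+m^2)-m^2$, so that $\mathbf{k}^2+\Delta_j=z(Q^2+m_j^2)$. The $z$ integral, from $m^2/(Q^2+m^2)$ to 1, is then elementary:
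\begin{equation}\label{P0}
\cP_L(0)=\frac{1}{16\pi^2}\sum_\alpha\int_0^\infty\frac{dQ^2}{Q^2+m_\alpha^2}\left(Q^2\,|\Pi w_L^\alpha|^2+\tfrac12Q^4\,|\Pi u_L^\alpha|^2\right).
\end{equation}
For $\cP_R(0)$ one replaces $L\to R$ and $\Pi\to\bar\Pi$. Differentiating Eq.~(\ref{vertex}) gives the slopes,
\begin{equation}\label{Rdef}
R_{L,R}=\frac{1}{16\pi^2}\sum_{i,\alpha}\frac{|c_{L,R}^{i\alpha}|^2}{m_\alpha^2}\,f(r_{i\alpha})\,,\qquad
f(r)=\frac16\int_0^1dz\,z^3\left(\frac{2}{\Delta}+\frac{r}{\Delta^2}\right).
\end{equation}
One has $f(1)=1/8$ and $f\to7/(36r)$ at large $r$. For $r\geq1$, the inequality $\Delta\leq r$ gives
\begin{equation}\label{flow}
f(r)\geq\frac{1}{8r}\,.
\end{equation}

As a check, the reference case with $m=M_0$ and $\epsilon_1=\epsilon_2=\epsilon$ yields $\cP_R(0)=|Y_S|^2\epsilon^2/(48\pi^2M_0^2)$, $R_R=|Y_S|^2/(128\pi^2M_0^2)$ and $|a_1|=m_\mu|Y_SY_D\epsilon|/(48\pi^2M_0^2)$. These agree with the equal-mass matching of~\cite{CH}.

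\section{Analytic bounds}\label{sec:bounds}

All our bounds on chirality-flip effects involve one combination of form factors,
\begin{equation}\label{Zdef}
\cZ\equiv\sqrt{\cP_L(0)\,R_R}+\sqrt{\cP_R(0)\,R_L}\;\leq\;\frac{1}{M_Z}\left[\sqrt{\cP_L\,\rho_R}+\sqrt{\cP_R\,\rho_L}\,\right]_{q^2=M_Z^2},
\end{equation}
where the inequality follows from Eq.~(\ref{mono}). The following statements hold in every model of Sec.~\ref{sec:models}.

\medskip
\textbf{Bound 1. Dipole moments.}
\begin{equation}\label{bound1}
0\leq a_0\leq\tfrac67\,m_\mu^2\,(R_L+R_R)\,,\qquad|a_1|\leq2\,m_\mu\cZ\,.
\end{equation}
Both constants are optimal.

\medskip
\textbf{Bound 2. Annihilation.}
\begin{equation}\label{bound2}
\sigma_0\leq1024\,\pi^3\cZ^2\,.
\end{equation}
The optimal constant is at least $45/56$ of this one.

\medskip
\textbf{Bound 3. A single scalar.} If the dark matter is the only new scalar, then
\begin{equation}\label{bound3}
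\left|\,|a_1|-\frac{m_\mu}{16\pi^2}\sqrt{\pi\sigma_0}\,\right|\leq3\,\frac{\mdm}{m_F}\,m_\mu\cZ\,.
\end{equation}

The bound on $a_0$ is elementary. Integrating by parts with $r/\Delta^2=-\partial_z[(1-z)/\Delta]$ gives $f=(2\cF_2+\cF_1)/6$. Moreover,
\begin{equation}
\cF_2-3\cF_1=\int_0^1dz\,z(3z-2)\,\frac{z}{\Delta}\geq0\,,
\end{equation}
because $z(3z-2)$ integrates to zero and changes sign once, from negative to positive, while $z/\Delta$ increases. Hence $\cF_1\leq6f/7$, with equality as $r\to\infty$. The remaining statements follow from a single inequality, which we derive next.

\subsection{A master inequality}\label{sec:master}

We fix one scalar, use its mass as the unit, and write $x=Q^2$. Primes denote $x$ derivatives. Let $W(x)$ be real, continuous and piecewise smooth, with $W=O(x^2)$ at the origin and $W=O(x)$ at infinity, and define
\begin{equation}
\Phi[W]=\int_0^\infty dx\,W(x)\,B''(x)\,.
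\end{equation}
From Eq.~(\ref{uw}),
\begin{equation}
B''=2\,y_R^\dag M(M^\dag M+x)^{-3}y_L=-u_R^\dag w_L'-w_R'^\dag u_L\,.
\end{equation}
We insert $1=\Pi+\bar\Pi$ in both scalar products. In the $\Pi$ terms we integrate by parts so that no derivative acts on $u_L$ or $w_L$. In the $\bar\Pi$ terms we do the same for $u_R$ and $w_R$. The boundary terms vanish, since $W(0)=0$ and all four vectors are $O(1/x)$ at infinity. Thus
\begin{multline}\label{split}
\Phi[W]=\int_0^\infty dx\left[(Wu_R)'^\dag\,\Pi w_L-Ww_R'^\dag\,\Pi u_L\right]\\
+\int_0^\infty dx\left[(\bar\Pi w_R)^\dag(Wu_L)'-(\bar\Pi u_R)^\dag\,Ww_L'\right].
\end{multline}

The first integral depends on the left-handed vectors only through $\Pi w_L$ and $\Pi u_L$, which are the quantities in Eq.~(\ref{P0}). Let $\cP^\alpha$ and $R^\alpha$ denote the contributions of the chosen scalar. By the Cauchy--Schwarz inequality, the squared modulus of the first integral is at most
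\begin{equation}
16\pi^2\cP_L^\alpha(0)\int_0^\infty dx\,(1+x)\left[\frac{|(Wu_R)'|^2}{x}+\frac{2W^2|w_R'|^2}{x^2}\right]=16\pi^2\cP_L^\alpha(0)\sum_i|c_R^i|^2N_W(r_i)\,.
\end{equation}
No projector is left in the second factor, so it is diagonal in the mass basis, with
\begin{equation}\label{Ndef}
N_W(r)=\int_0^\infty dx\,(1+x)\left\{\frac1x\left[\left(\frac{W}{x+r}\right)'\,\right]^2+\frac{2r\,W^2}{x^2(x+r)^4}\right\}.
\end{equation}
The second integral in Eq.~(\ref{split}) obeys the same estimate with $L\leftrightarrow R$. Comparing with Eq.~(\ref{Rdef}), we obtain the master inequality: if $N_W(r_i)\leq C^2f(r_i)$ for every fermion $i$, then
\begin{equation}\label{master}
|\Phi[W]|\leq16\pi^2\,C\,\cZ_\alpha\,,\qquad\cZ_\alpha\equiv\sqrt{\cP_L^\alpha(0)R_R^\alpha}+\sqrt{\cP_R^\alpha(0)R_L^\alpha}\,.
\end{equation}
Each scalar contributes a non-negative amount to $\cP_{L,R}(0)$ and $R_{L,R}$, so a second use of Cauchy--Schwarz gives
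\begin{equation}\label{sumalpha}
\sum_\alpha\cZ_\alpha\leq\cZ\,.
\end{equation}

The field content has now dropped out, and it remains to compare functions of one variable. We use the weights
\begin{equation}
W_1=\frac{x^2}{1+x}\,,\qquad W_2=\max(x-1,0)\,,\qquad W_3=W_1-W_2=\frac{\min(x^2,1)}{1+x}\,,
\end{equation}
and write $N_{1,2,3}$ for the corresponding functions~(\ref{Ndef}). Since $W_1''=2/(1+x)^3$ and $W_2''=\delta(x-1)$, two integrations by parts give
\begin{equation}\label{Phis}
\Phi[W_1]=D\,,\qquad\Phi[W_2]=B(1)\,,\qquad\Phi[W_3]=D-B(1)\,.
\end{equation}

\subsection{The dipole weight}

With $\Delta_0=(x+r)/(1+x)$, Eq.~(\ref{Ndef}) becomes
\begin{equation}\label{N1}
N_1(r)=\int_0^\infty\frac{dx}{(x+r)^4}\,\frac{x}{1+x}\left[(r+\Delta_0)^2+2rx\right].
\end{equation}
To bring $f$ to the same form, we write
\begin{equation}
f(r)=\int_0^1dz\,z^3\int_0^\infty dk^2\,\frac{\Delta^2+rk^2}{(k^2+\Delta)^4}=\int_0^\infty\frac{dx}{(x+r)^4}\int_{1/(1+x)}^1dz\,(\Delta^2+rk^2)\,,
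\end{equation}
where $k^2=z(1+x)-1$ in the last step. The $z$ interval has length $x/(1+x)$. Across it, $k^2$ runs linearly from 0 to $x$ and $\Delta$ runs linearly from $\Delta_0$ to $r$. The mean of $4(\Delta^2+rk^2)$ is therefore $(r+\Delta_0)^2+\frac13(r-\Delta_0)^2+2rx$. Subtracting Eq.~(\ref{N1}), and using $r-\Delta_0=(r-1)x/(1+x)$, we find
\begin{equation}
4f(r)-N_1(r)=\frac{(r-1)^2}{3}\int_0^\infty\frac{x^3\,dx}{(1+x)^3(x+r)^4}\geq0\,.
\end{equation}
Equation~(\ref{master}) thus applies with $C=2$, whether the scalar is lighter or heavier than the fermions. Together with Eqs.~(\ref{Ddef}) and~(\ref{sumalpha}), this proves $|a_1|\leq2m_\mu\cZ$.

\subsection{The annihilation weight}

For $W_2$ we have
\begin{align}
N_2(r)&=\int_1^\infty\frac{dx}{(x+r)^4}\left[(1+r)^2\left(1+\frac1x\right)+2r(x-1)\left(1-\frac{1}{x^2}\right)\right]\nonumber\\
&\leq\frac{1}{3(1+r)}+\frac{(1+r)^2}{r^4}\int_0^r\frac{y^3\,dy}{(1+y)^4}+\frac{r}{3(1+r)^2}\,,\label{N2}
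\end{align}
where we dropped the $-1/x^2$ and set $y=r/x$ in the $1/x$ term. On the other hand, with $x=(1-z)/z$,
\begin{equation}\label{jensen}
4f(r)=\frac43\int_0^1\frac{z^2\,dz}{x+r}+\frac{2r}{3}\int_0^1\frac{z\,dz}{(x+r)^2}\geq\frac{8}{9(2r+1)}+\frac{r}{3(1+r)^2}\,.
\end{equation}
This is Jensen's inequality, as the mean of $x$ is $1/2$ for the weight $z^2$ and 1 for the weight $z$. By Eqs.~(\ref{N2}) and~(\ref{jensen}), $N_2\leq4f$ holds provided that
\begin{equation}
h(r)\equiv\frac{r^4(2r+5)}{9(2r+1)(1+r)^3}-\int_0^r\frac{y^3\,dy}{(1+y)^4}\geq0\,.
\end{equation}
One has $h(0)=0$, $h(3)=39/28-\ln4>0.006$, and
\begin{equation}
h'(r)=\frac{r^3}{(1+r)^4}\;\frac{2+(r-3)(2r-3)(2r+1)}{9(2r+1)^2}\,.
\end{equation}
Hence $h$ increases on $[0,3/2]$ and on $[3,\infty)$, and is non-negative there. On $[3/2,3]$ the numerator of the second fraction is at most 2, and $r^3/(1+r)^4\leq27/256$, so that $h'\leq3/2048$. It follows that $h\geq h(3)-9/4096>0$ on this interval too.

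Equation~(\ref{master}) applies again with $C=2$ and gives $|B_1(\mdm^2)|\leq32\pi^2\cZ$. By Eq.~(\ref{sigma0}), this is Eq.~(\ref{bound2}).

\subsection{The difference of the two weights}

For the dark matter scalar all $r_i\geq1$. We estimate $r^2N_3(r)$ in three pieces.
\begin{itemize}
\item For $x<1$, one has $0\leq[W_3/(x+r)]'\leq W_3'/r$. The first term of Eq.~(\ref{Ndef}) contributes at most $\int_0^1dx\,x(x+2)^2/(1+x)^3=\ln2+1/8$.
\item For $x>1$,
\[
r(1+x)^2\left|\left(\frac{W_3}{x+r}\right)'\right|=1+\frac{r-x^2}{(x+r)^2}\leq1+\frac{r-1}{(r+1)^2}\leq\frac98\,.
\]
The first term contributes at most $(81/64)\int_1^\infty dx/[x(1+x)^3]=(81/64)(\ln2-5/8)$.
\item In the second term we use $r^3/(x+r)^4\leq27/(256x)$. It contributes at most $(27/128)\int_0^\infty dx\,(1+x)W_3^2/x^3=27/256$.
\end{itemize}
The sum is below $1.02$, and so below $9/8$. By Eq.~(\ref{flow}), $N_3\leq9f/r$, and Eq.~(\ref{master}) applies with $C=3\mdm/m_F$. With only one scalar, $|a_1|=m_\mu|D|/16\pi^2$, and Eq.~(\ref{bound3}) follows from Eq.~(\ref{Phis}) and the triangle inequality.

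\subsection{Optimality}\label{sec:opt}

We evaluate the reference case of Eq.~(\ref{ref}) for $0<\epsilon_1\ll M_0$ in two limits. Below, $Y$ stands for $|Y_D|$ in left-handed quantities and for $|Y_S|$ in right-handed ones.

\medskip
\textbf{Case A.} For $\epsilon_2=0$ and $\mdm\to M_0$,
\begin{equation}
16\pi^2\cP(0)=\frac{Y^2\epsilon_1^2}{8M_0^2}\,,\qquad16\pi^2R=\frac{Y^2}{8M_0^2}\,,\qquad|D|=\frac{|Y_SY_D|\,\epsilon_1}{2M_0^2}\,.
\end{equation}
Thus $|a_1|=2m_\mu\cZ$, and Bound~1 is saturated.

\medskip
\textbf{Case B.} For $\mdm/M_0\to0$,
\begin{equation}
16\pi^2\cP(0)=Y^2\,\frac{5\epsilon_1^2+5\epsilon_2^2-2\epsilon_1\epsilon_2}{12M_0^2}\,,\qquad16\pi^2R=\frac{7Y^2}{36M_0^2}\,,\qquad|B|=\frac{|Y_SY_D|\,\epsilon_1}{M_0^2}\,.
\end{equation}
Choosing $\epsilon_2=\epsilon_1/5$ gives $|B|=16\pi^2\sqrt{45/14}\,\cZ$, so that $\sigma_0$ reaches $45/56$ of Bound~2.

\medskip
Both cases belong to Model~3. Adding fields therefore cannot raise the largest value of $|a_1|/\cZ$ at all, and can raise that of $\sigma_0/\cZ^2$ by at most a factor $56/45$.

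\section{Results for the portal models}\label{sec:results}

In this section $\delta g_{L,R}$, $\rho_{L,R}$ and $\cP_{L,R}$ are evaluated at $q^2=M_Z^2$. We use $s_W^2=0.2315$ and $M_Z/m_\mu=863$.

\subsection{Singlet and doublet VL fermions without mixing}

Without mixing, $\cP_{L,R}$ and $a_1$ vanish. The two chiralities then shift the muonic width of the $Z$ in the same direction,
\begin{equation}\label{width}
\frac{\delta\Gamma_{\mu\mu}}{\Gamma_{\mu\mu}}=\frac{2(g_L^2\rho_L+g_R^2\rho_R)}{g_L^2+g_R^2}=1.147\,\rho_L+0.853\,\rho_R\,.
\end{equation}
Bound~1 and Eq.~(\ref{mono}) give
\begin{equation}\label{nomix}
\frac{\delta\Gamma_{\mu\mu}}{\Gamma_{\mu\mu}}\geq7.4\times10^5\,\delta a_\mu\,.
\end{equation}
A measurement of $\Gamma_{\mu\mu}/\Gamma_{ee}$ to $10^{-4}$ would thus constrain $\delta a_\mu$ at the level of the Fermilab experimental error. The constraint would apply to the whole class and would not rely on the hadronic corrections to $a_\mu$.

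The two-body annihilation in these models is $d$-wave, $\sigma v=\sigma_2v^4$. Including the neutrino channel~\cite{Toma,GLT,K26},
\begin{equation}
\sigma_2=\frac{2A_L^2+A_R^2}{60\pi\,\mdm^2}\,,\qquad A_{L,R}=\sum_i\frac{|c_{L,R}^{i1}|^2}{(1+r_{i1})^2}\,.
\end{equation}
By Eq.~(\ref{flow}), $1/(1+r)^2\leq1/(4r)\leq2f(r)$, so that $A_{L,R}\leq32\pi^2\mdm^2R_{L,R}$. Equation~(\ref{width}) implies $\delta\Gamma_{\mu\mu}/\Gamma_{\mu\mu}\geq0.81\,M_Z^2(2R_L^2+R_R^2)^{1/2}$, and therefore
\begin{equation}\label{dwave}
\frac{\delta\Gamma_{\mu\mu}}{\Gamma_{\mu\mu}}\geq5\times10^{-5}\left(\frac{\sigma_2}{3\times10^{-8}\gev^{-2}}\right)^{1/2}\frac{1\,\textrm{TeV}}{\mdm}\,.
\end{equation}
The reference value of $\sigma_2$ is roughly the one needed when this channel alone sets the relic density~\cite{K26}.

The scans of~\cite{KS} showed that future $Z$ factories can cover the surviving region of Models~1 and~2. Equations~(\ref{nomix}) and~(\ref{dwave}) show that the signal cannot be removed by adding further unmixed fields.

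\subsection{Mixing singlet and doublet VL fermions}

We measure the size of the precision signal by
\begin{equation}
\eta=\max\left(|\delta g_L|,\,|\delta g_R|,\,\rho_L,\,\rho_R\right).
\end{equation}
Equation~(\ref{dg}) gives $\cP_{L,R}\leq2(1+|g_{L,R}|)\,\eta$. Since $|g_L|+|g_R|=1/2$, we get $\cP_L+\cP_R\leq5\eta$, and by Eq.~(\ref{Zdef})
\begin{equation}\label{eta}
M_Z\cZ\leq\sqrt{10}\,\eta\,.
\end{equation}
In Cases~A and~B one can take $|Y_S|=|Y_D|$, $M_0\gg M_Z$, and choose $\epsilon_1$ so that $\cP=2(1+s_W^2)\rho$. This requires $\epsilon_1\approx143\gev$ and $100\gev$, respectively. Then $\eta=\rho$ and $M_Z\cZ=3.14\,\eta$, so Eq.~(\ref{eta}) loses less than 1\%.

\medskip
\textbf{1. The dipole moments alone.}

Bound~1 becomes
\begin{equation}\label{floor1}
\eta\geq136\,|\delta a_\mu|\,,\qquad|d_\mu|\leq6.9\times10^{-16}\,\eta\;e\,\textrm{cm}\,.
\end{equation}
For the shift $\delta a_\mu=2.74\times10^{-9}$ assumed in~\cite{KS}, the floor is $3.7\times10^{-7}$, and Case~A comes within 1\% of it. This is far below the $10^{-5}$ level used in~\cite{CH} to gauge the reach of future $Z$ factories. A chirally enhanced shift of \gm, by itself, therefore does not guarantee a signal at that level.

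\medskip
\textbf{2. The relic density.}

If the $s$-wave bulk mechanism sets the relic density, then $\sigma_0\approx2.2\times10^{-26}\,\textrm{cm}^3/\textrm{s}$~\cite{SDB}. Bound~2 becomes
\begin{equation}\label{floor2}
\eta\geq\frac{M_Z\sqrt{\pi\sigma_0}}{32\sqrt{10}\,\pi^2}=7.0\times10^{-6}\left(\frac{\sigma_0}{2.2\times10^{-26}\,\textrm{cm}^3/\textrm{s}}\right)^{1/2}.
\end{equation}
The floor does not depend on the dark matter mass, and it covers Model~3a and all its extensions.

Case~B reaches the thermal cross section with $\eta\approx7.9\times10^{-6}$, for $M_0\approx1.1\,|Y_S|$~TeV. With a relative phase of $\pi/2$ between $Y_S$ and $Y_D$, its chirality-flip term contributes to $d_\mu$ and not to \gm. The precision needed to test the $s$-wave bulk in every model of the class thus lies between $7.0\times10^{-6}$ and $7.9\times10^{-6}$.

\medskip
\textbf{3. Cancellations in $g-2$.}

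For a single scalar and a thermal $\sigma_0$, Bound~3 reads
\begin{equation}\label{pred}
\left|\,|a_1|-5.15\times10^{-8}\right|\leq1.1\times10^{-2}\,\frac{\mdm}{m_F}\,\eta\,.
\end{equation}
This extends the single-mediator relation of~\cite{FK} to any number of fermions, with an error fixed by precision data. With real couplings the central value exceeds Eq.~(\ref{exp}) by far, which is why the $s$-wave is usually required to be subdominant~\cite{KOO}.

That conclusion can be evaded already in Model~3. By Eq.~(\ref{ref}), $B\propto(x\epsilon_2-r\epsilon_1)/(x+r)^2$ with $r=M_0^2/\mdm^2$. To first order in the mixing, $a_1$ vanishes for
\begin{equation}
\frac{\epsilon_2}{\epsilon_1}=r\,\frac{\langle(x+r)^{-2}\rangle}{\langle x\,(x+r)^{-2}\rangle}>r\,.
\end{equation}
The average uses the weight of Eq.~(\ref{Ddef}), and the inequality holds because $\langle x\rangle=1$ and $(x+r)^{-2}$ decreases. On the other hand, $\sigma_0$ vanishes only for $\epsilon_2/\epsilon_1=r$. There is thus a CP-conserving blind spot with $a_1=0$ and $\sigma_0\neq0$ for every mass ratio. For $r\to1$ it lies at $\epsilon_2=3\epsilon_1$.

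The floor~(\ref{floor2}) holds at this blind spot, and Bound~3 raises it when the fermions are heavy. With real couplings and $|\delta a_\mu|\leq1.64\times10^{-9}$, the $2\sigma$ limit from Eq.~(\ref{exp}), any single-scalar model with a thermal $\sigma_0$ has
\begin{equation}\label{floor3}
\eta\gtrsim4.5\times10^{-6}\,\frac{m_F}{\mdm}\,.
\end{equation}
Here we neglected $a_0$, which by Bound~1 changes the result by less than 1\% for $m_F<30\,\mdm$.

Note that $\eta$ includes the photon couplings, and that this is necessary. The two terms in each line of Eq.~(\ref{dg}) have opposite signs and can cancel on the $Z$ peak. In that case the signal is in $\rho_{L,R}$, which must be measured off the peak. There it is larger, since Eq.~(\ref{bspace}) implies that $\rho_{L,R}(q^2)/q^2$ increases up to the pair threshold.

\subsection{Doublet scalars}

One of our results extends to the unmixed Models~4, 5 and~8 of~\cite{KS}, which contain an inert doublet. Their neutral scalars contribute to $a_0$ and $R_{L,R}$ as above. The additional loop, with a charged scalar and a neutral fermion, lowers $\delta a_\mu$~\cite{KS}. It raises the slope of the photon coupling, because its loop function is $\frac16\int_0^1dz\,(1-z)^3/\Delta>0$ (see, e.g.,~\cite{CH}). Hence $\delta a_\mu\leq\frac67m_\mu^2(R_L+R_R)$ in these models too.

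Our proof does not extend to doubly charged fermions, or to doublet scalars with fermion mixing. In those cases the photon or $Z$ form factors contain terms of both signs.

\section{Summary and conclusions}\label{sec:summary}

We have studied muophilic portals with any number of singlet scalars and of VL singlet and doublet leptons. At one loop, their corrections to the photon and $Z$ couplings of the muon decompose into four non-negative functions. One combination of these functions bounds the chirality-flip part of both dipole moments, with an optimal constant. It also bounds the $s$-wave annihilation cross section, with a constant that is optimal up to a factor $56/45$.

As a consequence, the mixing models that the scans of~\cite{KS} left largely unconstrained make predictions that are independent of their parameters. A shift of the magnetic moment implies $\eta\geq136\,|\delta a_\mu|$. A thermal $s$-wave cross section implies $\eta\geq7.0\times10^{-6}$, even when CP violation or a cancellation hides the dark sector from \gm. Without mixing, the $Z\to\mu^+\mu^-$ width alone bounds both $\delta a_\mu$ and the $d$-wave annihilation rate, for any field multiplicity.

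These statements hold at leading order, and two-loop corrections can matter for large Yukawa couplings. The floors derived from the relic density do not apply when it is set by coannihilation or by the Higgs portal, although Bound~1 remains valid there. We have made no forecast for a specific collider. What the bounds provide is a target: determining the four couplings to better than $7\times10^{-6}$ would test the $s$-wave bulk mechanism in the entire class.

\end{document}
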